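\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gap}{\preccurlyeq}
\newcommand{\NEXP}{\mathbf{NEXP}}

\title{Parameter Synthesis for One-Counter Automata:\\ Decidable with Two Parameters, Undecidable with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The synthesis problem for a one-counter automaton with parameters is to decide if the parameters can be given values under which every infinite run has a prescribed $\omega$-regular property. P\'erez and Raha stated that it is in $\mathbf{2}\NEXP$ for reachability, safety, B\"uchi and coB\"uchi properties. We determine the exact number of parameters up to which this statement is true. (i)~With three parameters, safety, B\"uchi, coB\"uchi and LTL synthesis are undecidable, even for flat automata whose runs contain at most one zero test. (ii)~With two parameters, the problem is in $\NEXP$ for all four fixed properties. (iii)~With one parameter, it is $\Sigma_2^p$-complete. For reachability properties we obtain undecidability with four parameters, and leave the case of three open.
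\end{abstract}

\section{Introduction}

One-counter automata (OCA) with parameters model programs that update a single counter by amounts which are fixed, but unknown, when the program starts. Here is an example, in which \texttt{choice()} is non-deterministic.
\begin{verbatim}
    def drain(b, x):
        i = x
        while choice(): i -= b
        while choice(): i -= b + 1
        assert(i != 0)
\end{verbatim}
Asking for inputs on which no execution fails the assertion is an instance of \emph{safety synthesis}. The input $(b,x)$ is safe exactly when $x\notin b\N+(b+1)\N$. For $b\ge2$, the largest safe $x$ is therefore the Frobenius number $b^2-b-1$. Although the program only subtracts, quantifying over all its executions has produced a quadratic bound.

The existential question, whether some run reaches a target under some valuation, is well understood. Haase et al.~\cite{hkow} reduced it to the existential fragment of Presburger arithmetic with divisibility (PAD). That fragment is decidable~\cite{bel,lip} and in $\NEXP$~\cite{low}, and Barros, Cadilhac and P\'erez~\cite{bcp} recently proved both problems $\NEXP$-complete. Synthesis, where runs are quantified universally, was left open in~\cite{ghow,bqs}. Lechner~\cite{lechner} proved $\Sigma_2^p$ lower bounds and encoded the problem into a fragment of PAD studied by Bozga and Iosif~\cite{bi}. P\'erez and Raha~\cite{pr} observed that this fragment is undecidable and proposed an encoding into a smaller, decidable one called BIL. Their main theorem places reachability, safety, B\"uchi and coB\"uchi synthesis in $\mathbf{2}\NEXP$, with $\mathbf{3}\NEXP$ for LTL as a corollary.

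\paragraph{A problem in the literature.}
The encoding in~\cite[Section~4]{pr} rests on a formula for reachability in which the linear constraints on quantified variables do not mention the parameters. Quantifier elimination for BIL then makes the set of safe valuations existentially definable in PAD. For the program above this is impossible. Indeed, for $b\geq 2$ we have $x=b(b+1)$ if and only if $x>0$, $b\mid x$, $b+1\mid x$, and $(b,x-2b-1)$ is safe. Squaring would thus be existentially definable, which contradicts~\cite{bel,lip} by Matiyasevich's theorem~\cite{mat}.

This observation removes the known proof of decidability. As a route to undecidability, however, it spends new parameters on every arithmetic operation. It does not tell us how much of the theorem survives.

\paragraph{Our contribution.}
We show that the theorem of~\cite{pr} holds for two parameters, with one exponential to spare (Theorem~\ref{thm:dec}), and fails for three (Theorem~\ref{thm:undec}). Table~\ref{tab} summarizes the results.

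\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Number of parameters & 1 & 2 & 3 & $\ge4$\\ \hline
Safety, B\"uchi, coB\"uchi & $\Sigma_2^p$-complete & in $\NEXP$ & undecidable & undecidable\\
Reachability & $\Sigma_2^p$-complete & in $\NEXP$ & open & undecidable\\
LTL & in $\mathbf{2}\NEXP$ & in $\mathbf{2}\NEXP$ & undecidable & undecidable\\ \hline
\end{tabular}
\caption{Synthesis problems by number of parameters}\label{tab}
\end{table}

In Section~\ref{sec:gap} we show that linear inequalities, together with constraints saying that an interval contains no integer, can express Diophantine equations. After the definitions in Section~\ref{sec:oca}, we encode such systems, with any number of unknowns, into three parameters in Section~\ref{sec:undec}. The unknowns are stored as remainders, in the manner of G\"odel's $\beta$-function. Tan and Wang~\cite{tw} also use remainders in their proof that reachability is undecidable for timed automata with two clocks and two parameters. They verify products along a single run that repeatedly tests upper bounds. Our model has no such tests and has decidable reachability, so we need a different source of multiplication. Section~\ref{sec:dec} contains the upper bounds.

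\section{Linear Arithmetic with Gaps}\label{sec:gap}

For positive reals, write $\alpha\gap\beta$ if no integer $k$ satisfies $\beta\le k\le\alpha$, that is, if $\lfloor\alpha\rfloor<\beta$. The following facts are immediate.
\begin{enumerate}
\item[(a)] If $\alpha<\beta$ then $\alpha\gap\beta$. If $\alpha\gap\beta$ then $\alpha<\beta+1$ and, for integers $k$, $\beta\le k$ implies $\alpha<k$, while $\alpha\ge k$ implies $\beta>k$.
\item[(b)] The relation is open. It is preserved when $\alpha$ decreases or $\beta$ increases.
\item[(c)] We have $\alpha\gap\gamma$ iff $\alpha\gap\beta\gap\gamma$ for some $\beta$. One can take $\beta=\lfloor\alpha\rfloor+\frac12$.
\end{enumerate}
A \emph{gap system} has unknowns ranging over the positive rationals, including two distinguished ones $s<t$. It consists of strict homogeneous linear inequalities that do not mention $t$, and of \emph{gap constraints} of three types:
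\[
\text{(type 1)}\ \ \frac tu\gap\frac sv,\qquad
\text{(type 2)}\ \ \frac tu\gap\frac{t-s}v,\qquad
\text{(type 3)}\ \ \frac sv\gap\frac tu.
\]
Here $u,v$ are two unknowns, other than $s,t$, that occur in no other gap constraint. The set of solutions is open and closed under scaling.

A \emph{Diophantine system} consists of linear equations and equations $j=i^2$ over $\Z$. Solvability of such systems is undecidable~\cite{mat}.

\begin{proposition}\label{prop:gap}
From a Diophantine system $E$ one can compute a gap system $\Gamma$ and an integer $\sigma_0$ such that:
\begin{itemize}
\item if $\Gamma$ has a solution with $t/s\ge\sigma_0$, then $E$ is solvable;
\item if $E$ is solvable then, for every large enough integer $n$, $\Gamma$ has a solution with $s=1$, $t=n$, and all other unknowns below $2$.
\end{itemize}
\end{proposition}

The idea is that $1/r\gap1/(r+w)$ keeps all numbers $1/k$ out of $[r,r+w]$. If $w$ is nearly the distance between neighbouring such numbers, then $r$ is nearly equal to one of them. For $k=n^3+j$, the expansion of $1/k$ in powers of $1/n$ exhibits both $j$ and $j^2$.

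\begin{proof}
By (b), we may use linear expressions, implicitly required to be positive, in place of $u$ and $v$: introduce fresh unknowns and compare them strictly with the expressions. By (c), we may also use constraints with numerator $s$ on both sides, or $t$ on both sides.

We build $\Gamma$ in five steps. Along the way we analyse an arbitrary solution with $s=1$ and $t=\sigma$. Asymptotic notation refers to $\sigma\to\infty$ and is effective, which yields $\sigma_0$.

\emph{1. A tolerance.} With $\eta_0=s$, require $t/\eta_i\gap s/\eta_{i+1}$ for $0\le i\le9$, and put $\eta=\eta_{10}$. By (a) and induction, $1/\eta_{i+1}>(\sigma-1)/\eta_i$. Hence $\eta=O(\sigma^{-10})$.

\emph{2. An integer.} Require $t/(s+\eta)\gap(t-s)/(s-\eta)$. The integer $n=\lfloor\sigma/(1+\eta)\rfloor+1$ satisfies $n>\sigma/(1+\eta)$ and $n-1<(\sigma-1)/(1-\eta)$. Hence $|\sigma/n-1|<\eta$.

\emph{3. Its negative powers.} With $a_0=s$ and $\delta_i=(i+1)\eta$, require for $0\le i\le8$ that
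\[
\frac{s}{a_{i+1}+\delta_i}\gap\frac{t}{a_i+\delta_i}
\qquad\text{and}\qquad
\frac{t}{a_i-\delta_i}\gap\frac{s}{a_{i+1}-\delta_i}.
\]
Suppose $|a_i-n^{-i}|\le i\eta$. Then $|a_i-\sigma/n^{i+1}|\le\delta_i$, so $t/(a_i+\delta_i)\le n^{i+1}\le t/(a_i-\delta_i)$. By (a), $|a_{i+1}-n^{-i-1}|<\delta_i$. Thus $a_i=n^{-i}+O(n^{-10})$ for all $i\le9$.

\emph{4. The unknowns.} For each equation $j=i^2$, first add to $E$ two unknowns and the equations $j'=j+1$ and $i'=-i$. Let $\varepsilon=1/100$. For each unknown of $E$, introduce an unknown $r$ with
\[
|r-a_3|<\varepsilon a_5,\qquad
\frac sr\gap\frac{s}{r+a_6-3\varepsilon a_8},\qquad
\frac tr\gap\frac{t}{r+a_7-3\varepsilon a_9}.
\]
Put $k=\lfloor1/r\rfloor+1$, $k'=\lfloor\sigma/r\rfloor+1$ and $j=k-n^3$. The first constraint gives $|j|\le(\varepsilon+o(1))n$ and
\[
\frac1{k-1}-\frac1k\le n^{-6}+(2\varepsilon+o(1))n^{-8},\qquad
\frac\sigma{k'-1}-\frac\sigma{k'}\le n^{-7}+(2\varepsilon+o(1))n^{-9}.
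\]
The other two say that $r+a_6-3\varepsilon a_8<1/(k-1)$ and $r+a_7-3\varepsilon a_9<\sigma/(k'-1)$. Therefore
\[
0<r-1/k<(5\varepsilon+o(1))n^{-8},\qquad 0<r-\sigma/k'<(5\varepsilon+o(1))n^{-9}.
\]
As $\sigma/k'=n/k'+O(n^{-13})$, we get $|n/k'-1/k|=O(n^{-8})$. Multiplying by $kk'=O(n^7)$ shows that the integer $nk-k'$ is zero. So the sharper of the two estimates applies to $|r-1/k|$ as well. Since $1/k=n^{-3}-jn^{-6}+j^2n^{-9}-j^3n^{-9}/k$, we conclude that
\begin{equation}\label{eq:expand}
\bigl|r-(n^{-3}-jn^{-6}+j^2n^{-9})\bigr|<6\varepsilon n^{-9}.
\end{equation}
We give the unknown of $E$ the value $j$, and write $r_j$ for $r$.

\emph{5. The equations.} For a linear equation $\sum_j c_jj=c$, require
\[
\Bigl|\sum_jc_j(a_3-r_j)-ca_6\Bigr|<a_6/2.
\]
By~\eqref{eq:expand}, $a_3-r_j=jn^{-6}+O(n^{-7})$, so this holds iff the equation does. For $j=i^2$, require
\[
|r_{j'}-r_j-r_i-r_{i'}+2a_3+a_6-a_9|<a_9.
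\]
Given $j'=j+1$ and $i'=-i$, the expression inside is $(2(j-i^2)+\theta)n^{-9}$ with $|\theta|<1/4$. So this too holds iff the equation does. The first claim follows.

For the second claim, fix a solution of $E$ and let $n$ be large. Take $\eta_i=(n+1)^{-i}$, $a_i=n^{-i}$ and $r_j=1/(n^3+j)+\eta$. In Steps 1 and 3, each left-hand side is smaller than its right-hand side. In Step 2, both sides lie strictly between $n-1$ and $n$. In Step 4, with $k=n^3+j$, we have
\[
\frac1{k-1}-\frac1k=n^{-6}+O(n^{-9})\qquad\text{and}\qquad \frac n{nk-1}-\frac1k=n^{-7}+O(n^{-10}).
\]
These exceed $\eta+a_6-3\varepsilon a_8$ and $\eta+a_7-3\varepsilon a_9$ respectively, as required. Step 5 holds by the equivalences just proved. The auxiliary unknowns from (b) and (c) can be chosen below $2$.
\end{proof}

\section{One-Counter Automata with Parameters}\label{sec:oca}

We use the model of~\cite{pr}. A \emph{succinct one-counter automaton with parameters} (SOCAP) $\Au$ is a finite directed graph of states, with an initial state $q_0$. Each transition carries an update $+a$ (with $a\in\Z$ in binary), an update $\pm x$, or a test $=0$, $=x$ or $\ge x$, where $x$ is a parameter. A \emph{valuation} $V$ maps the parameters to $\N$. Configurations are pairs $(q,c)$ with $c\in\N$, so an update is disabled if it would make the counter negative. The automaton is \emph{flat} if no state lies on two simple cycles.

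\paragraph{Synthesis problems.}
Let $F$ be a set of states. An infinite run has the \emph{reachability}, \emph{safety}, \emph{B\"uchi} or \emph{coB\"uchi} property if it visits $F$ at least once, never, infinitely often or finitely often, respectively. Properties may also be given in LTL. A valuation is \emph{good} if all infinite runs from $(q_0,0)$ have the property. The \emph{synthesis problem} asks if a good valuation exists.

All these problems reduce to coB\"uchi synthesis, with the same parameters, by taking a product with a B\"uchi automaton for the complement of the property. That automaton has constant size, or exponential size in the case of LTL.

\paragraph{Forms.}
A \emph{form} is an affine function of the parameters. We identify it with its value when the valuation is clear. Its \emph{height} is the largest absolute value of a coefficient, including the constant term. An update by a form with integer coefficients abbreviates a path that performs the increments first and the decrements last. Parametric tests can be eliminated: $\ge x$ is $(-x)(+x)$, and $=x$ is $(-x)(=0)(+x)$.

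\section{Encoding Gap Systems into Three Parameters}\label{sec:undec}

\begin{theorem}\label{thm:undec}
Safety, B\"uchi, coB\"uchi and LTL synthesis are undecidable for SOCAP with three parameters. Reachability synthesis is undecidable with four parameters. Both statements hold for flat automata that have no parametric tests and perform at most one zero test on each run.
\end{theorem}

We use a single kind of condition. Given forms $\ell,m,m',H,H',f,f'$ with rational coefficients, the corresponding \emph{check} is the statement
\begin{equation}\label{eq:check}
\ell+nm+n'm'\notin f\Z+f'\Z\quad\text{for all $n,n'\in\N$ with $nm\le H$ and $nm+n'm'\le H'$.}
\end{equation}
Checks with one variable or one modulus are special cases: take $m=1$ and $H=0$, or take $f'=f$. A \emph{checklist} is a finite set of checks and linear inequalities, where the inequalities imply that all the forms $m,m',f,f'$ are positive.

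\begin{proposition}\label{prop:list}
From a Diophantine system $E$ one can compute a checklist over three parameters $b,x,y$ that is satisfiable if and only if $E$ is solvable.
\end{proposition}

We first derive the theorem. The proposition is proved in the subsections that follow.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Clear denominators in the checklist. The automaton has a sink $\bot$ with a $+0$ loop, and one branch from $q_0$ to $\bot$ for each item. For an inequality $g\ge0$, the branch is the update $-g-1$. For a check it is
\[
(+H)\,(-m)^*\,(+H'-H)\,(-m')^*\,(+f)^*\,(-H'-\ell)\,(-f')^*\,(-f)^*\,(=0),
\]
where each star is a loop on its own state.

Suppose the inequalities hold. The first two loops can be taken $n$ and $n'$ times exactly when the bounds in~\eqref{eq:check} hold. Put $e=\ell+nm+n'm'$. The branch can then be completed iff $kf-e\in f\N+f'\N$ for some $k\in\N$, that is, iff $e\in f\Z+f'\Z$. Thus $\bot$ is unreachable iff the valuation satisfies the checklist. Avoiding $\bot$ can be expressed as a safety, B\"uchi, coB\"uchi or LTL property, which proves the first statement.

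For reachability properties we must remove the increasing loops. Add a parameter $z$ and replace each $(+f)^*$ by $(+z)$. The branch still works if $f\mid z$ and $z\ge|\ell+H'|+ff'$. Let $M$ be a constant multiple of $b+x+y+1$ that dominates $2|\ell+H'|$, $2f$ and $2f'$ for all checks. It suffices to require that $z\ge1$ and that $z$ be divisible by $M$, by $M+1$ and by each $f$. For $g>0$, the branch
\[
(+g-2)\,(-1)^*\,(+z-g+1)\,(-g)^*\,(=0)
\]
can be completed iff $g\nmid z$, so these requirements can be added. Now, if $\bot$ is unreachable, all other loops are strictly decreasing and there is no infinite run. With an unreachable target, the good valuations are exactly those for which $\bot$ is unreachable.
\end{proof}

\subsection{Gap constraints as lattice conditions}

We will have $x=tb+s$, where $b$ is much larger than $t$. Numbers with two digits in base $b$ then behave like integer polynomials of degree at most one in a variable $X$. To each type of gap constraint we attach three constants and such a polynomial $P$:
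\[
\begin{array}{c|ccc|l}
\text{type}&\beta&\gamma&\kappa&P\\ \hline
1&-1&1&5&\phantom{-}u(X-1)-4v\\
2&0&-2&5&\phantom{-}u(X+2)+4v\\
3&1&-1&3&-u(X+1)-4v
\end{array}
\]
We also attach the trapezoid
\[
\Pi=\{-4(tX+s)+n(X-\beta)+n'(X-\gamma): n,n'\in\N,\ n\le2t,\ n+n'\le\kappa t\}.
\]
Write $e^1$ for the coefficient of $X$ in $e$. The determinant of the coefficient vectors of $P$ and $e$ is $\det(P,e)=P^1e(\gamma)-P(\gamma)e^1$.

\begin{lemma}\label{lem:trap}
Let $s,t,u,v$ be positive integers with $4s\le t$ and $u,v\le t$. The gap constraint holds iff $\Pi\cap\Z P=\emptyset$. Moreover, if $g=c(tX+s)+1$ for an integer $c>16$, then $\Pi\cap(\Z P+\Z g)\subseteq\Z P$.
\end{lemma}

\begin{proof}
Solve $kP=-4(tX+s)+n(X-\beta)+n'(X-\gamma)$ by comparing values at $\gamma$ and coefficients of $X$:
\[
\begin{array}{lll}
\text{type 1:}&n=2t+2(s-kv),&n+n'=4t+ku;\\
\text{type 2:}&n=2t+2(t-s-kv),&n+n'=4t+ku;\\
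\text{type 3:}&n=2t+2(kv-s),&n+n'=4t-ku.
\end{array}
\]
In each case, $n\le2t$ and $n+n'\le\kappa t$ say precisely that $k$ lies in the forbidden interval. For the least integer $k$ in that interval we have $0\le n\le2t\le n+n'$, because $s,u,v\le t$. So $n,n'\in\N$, and the first claim follows.

The terms $P^1g(\gamma)$ and $-P(\gamma)g^1$ have the same sign in all three types, and both $|g(\gamma)|$ and $g^1$ are at least $ct/2$. Hence $|\det(P,g)|>8t(u+4v)$. For $e\in\Pi$, both $|e^1|$ and $|e(\gamma)|$ are at most $8t$, so $|\det(P,e)|\le8t(u+4v)$. Thus $e=kP+lg$ forces $l=0$.
\end{proof}

\subsection{Linear constraints as tables}

Let $\Gamma$ and $\sigma_0$ come from Proposition~\ref{prop:gap}. Add to $\Gamma$ an unknown that is smaller than the unknown $u$ of every gap constraint. This ensures $u\ge2$ in integer solutions.

A \emph{table} has columns $1,\dots,p$, rows $1,\dots,q$, and a set of \emph{links} $(i,j)$ between columns and rows. A \emph{filling} assigns a number $w_i$ to each column and a polynomial $P_j$ of degree at most one to each row, so that $P_j(i)=w_i$ for every link. We allow \emph{side conditions} of four kinds: $w_i=0$; $w_i>0$; $P_j$ is constant; $P_j$ is the constant $s$.

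Constant rows express $w_i=w_{i'}$ and $w_i=s$. A row linked to three consecutive columns expresses $w_{i-1}+w_{i+1}=2w_i$, and by copying we can impose this on any three columns. We have $a+a'=a''$ iff $(a,a')$ and $(0,a'')$ have the same midpoint. So, with auxiliary columns, tables express all homogeneous linear equations and strict inequalities.

We build a table for $\Gamma$ as follows. First give each gap constraint a row linked to two columns of its own. Then give each unknown other than $t$ a positive column, the one for $s$ being set equal to $s$. Finally, express the inequalities of $\Gamma$, and the linear equations stating that the two columns of each gap constraint hold the values of its polynomial $P$.

In any filling, the inequalities of $\Gamma$ hold and the row of a gap constraint holds $P$. Conversely, every solution of $\Gamma$ extends to a filling whose entries are fixed rational linear combinations of the unknowns other than $t$. We can therefore compute an integer $R\ge1$ such that, if those unknowns are below $2s$, all $w_i$ and all coefficients of the $P_j$ in this filling have absolute value at most $Rs$.

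\subsection{The checklist}

Let $K=\max(\sigma_0,100pR)$, $c_j=R+16+j$ and $L_j=c_jx+1$. The parameter $y$ stores column $i$ modulo $b-i$, and row $j$ modulo $L_j$.

We write ``$\ell\in[a,a']\pmod f$'' if $\ell+f\Z$ meets $[a,a']$. After clearing denominators, this is the check that $\ell-a+1+n\notin f\Z$ for $n\le f-(a'-a)-2$. We now list the items together with their consequences.

\paragraph{Scales.}
Require $x\ge b\ge K$ and $y\ge2b$. These inequalities give all the positivity that a checklist needs. Require also
\begin{gather*}
1+n(b+1)\notin b\Z\quad\text{for }n(b+1)\le Kx,\\
b\in[1,1]\pmod 2,\qquad x\in[1,b/2]\pmod b,\qquad Kx\in[-b,-1]\pmod{Kb+1}.
\end{gather*}
Write $x=tb+s$ with $1\le s\le b/2$. The first check says $Kx<b^2-1$, so $Kt<b$. Modulo $Kb+1$ we have $Kx\equiv Ks-t$, a number in $(-b,Kb/2]$. The last check says that this number is negative. Hence
\begin{equation}\label{eq:scales}
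0<Ks<t\qquad\text{and}\qquad Kt<b.
\end{equation}
Put $g_j=c_j(tX+s)+1$, so that $L_j=g_j(b)$.

\paragraph{Columns.}
For each $i$, require
\[
y\in\Bigl[-\frac b{64p},\frac b{64p}\Bigr]\quad\text{and}\quad x\pm8py\in[0,b/2]\pmod{b-i}.
\]
Let $w_i$ be the representative of $y$ in the first interval. Side conditions on $w_i$ are imposed by shrinking that interval. We have $x\pm8py\equiv it+s\pm8pw_i$, and this lies in $[-b/8,b/4]$ by~\eqref{eq:scales}. So the remaining two checks say that $8p|w_i|\le it+s$. In particular, $|w_i|\le t/4$.

\paragraph{Rows.}
For each $j$, require $y\in[-x/(8p),x/(8p)]\pmod{L_j}$. For a constant row use the smaller interval $[-b/2,b/2]$. Write the representative of $y$ as $P_j(b)$, where $P_j$ is an integer polynomial of degree at most one with $|P_j(0)|\le(b-1)/2$.

To control $P_j(0)$, consider for integers $1\le r\le R$ and $1\le h<b$ the check
\[
\mp y+(-rx-h+n+n'b)\notin L_j\Z\quad\text{for }n\le h-1,\ n+n'b\le(r+2)x.
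\]
The numbers in parentheses lie in $[-(r+1)x,2x]$, and $L_j>(r+2)x$. So such a number is congruent to $\pm P_j(b)$ only if it equals $\pm P_j(b)$. Within $[-x,x]$, these numbers are exactly the integers congruent modulo $b$ to one of $-rs-h,\dots,-rs-1$. The check therefore says that $\pm P_j(0)$ avoids these residues.

We impose it with $(r,h)=(R,(b-1)/2)$ and both signs, which expresses $|P_j(0)|\le Rs$. For the side condition $P_j=s$, we also impose it with $(r,h)=(1,b-1)$ and the lower sign, which expresses $P_j(0)=s$. Since $|P_j^1|\le(t+1)/(8p)+1/2$, we get $|P_j(i)|\le t/2$ for every column $i$.

\paragraph{Links.}
For each link $(i,j)$, require
\[
1+n(b-i+1)\notin(b-i)\Z+L_j\Z\quad\text{for }n(b-i+1)\le x.
\]
By~\eqref{eq:scales}, $n$ ranges over $0,\dots,t$. So the check says that $d=\gcd(b-i,L_j)$ exceeds $t+1$. Modulo $d$ we have $w_i\equiv y\equiv P_j(b)\equiv P_j(i)$. The bounds above now give $w_i=P_j(i)$.

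\paragraph{Gaps.}
For a gap constraint with row $j$, require
\begin{gather*}
-4x+n(b-\beta)+n'(b-\gamma)\notin L_j\Z+(y-b+\gamma)\Z\\
\text{for }n(b-\beta)\le2x+b/2,\quad n(b-\beta)+n'(b-\gamma)\le\kappa x+b/2.
\end{gather*}
By~\eqref{eq:scales}, the bounds mean $n\le2t$ and $n+n'\le\kappa t$. With $\tilde P=P_j-(X-\gamma)$, the check thus says
\begin{equation}\label{eq:gapcheck}
e(b)\notin g_j(b)\Z+\tilde P(b)\Z\quad\text{for all }e\in\Pi.
\end{equation}
Note that $\tilde P$ is the polynomial attached to $(\tilde u,v)$, where $\tilde u=u-1$ in types 1 and 2, and $\tilde u=u+1$ in type 3. The purpose of this shift is to make certain moduli coprime below.

\subsection{Correctness of the encoding}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Suppose $(b,x,y)$ satisfies the checklist. We have seen that the $w_i$ and $P_j$ form an integer filling with $|w_i|\le t/4$. By~\eqref{eq:gapcheck}, $\Pi\cap\Z\tilde P=\emptyset$ for each gap constraint. By Lemma~\ref{lem:trap} the constraint holds for $(\tilde u,v)$, and by (b) it holds for $(u,v)$. So $\Gamma$ has a solution with $t/s>K\ge\sigma_0$, and $E$ is solvable.

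Conversely, suppose $E$ is solvable. Take an integer $\sigma>\max(K,c_q)$ for which $\Gamma$ has a solution with $s=1$, $t=\sigma$ and all other unknowns below $2$. We will scale this solution and its filling by an integer $\lambda$, then choose $b$, and finally choose $y$.

\emph{Choosing $\lambda$.} After scaling, the numbers
\begin{equation}\label{eq:moduli}
g_j(i)=1+c_j(i\sigma+1)\lambda\quad(\text{all }i,j),\qquad \Delta_j=\det(\tilde P,g_j)\quad(\text{rows $j$ of gap constraints})
\end{equation}
are rational polynomials in $\lambda$ with constant term $\pm1$. Those of the first kind are distinct, because $c_j<\sigma$. The unscaled value $v^*$ of $v$ occurs only in its own $\Delta_j$, and only through a term $\pm4c_j\sigma v^*\lambda^2$. So a given complex number is a root of $\Delta_j$ for at most one $v^*$. As the solution set is open, we can perturb the values $v^*$ one after another so that no two polynomials in~\eqref{eq:moduli} share a root.

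Put $\lambda=\lambda_0\mu$, where $\lambda_0$ clears all denominators of the filling. The polynomials now lie in $\Z[\mu]$, and the ideal generated by any two of them contains a non-zero integer. Let $\mu$ be a large common multiple of these integers and of $2$, $p!$, $q!$ and $\lambda_0\sigma\prod_jc_j$. The numbers~\eqref{eq:moduli} are congruent to $\pm1$ modulo $\mu$, so they are odd and pairwise coprime. Likewise, $\tilde u\equiv\pm1\pmod\mu$ is coprime to $g_j^1=c_jt$. Since $\mu$ is large, each gap constraint also holds for $(\tilde u,v)$, by openness.

\emph{Choosing $b$.} For the row $j$ of a gap constraint, the lattice $\Lambda_j=\Z\tilde P+\Z g_j$ has index $|\Delta_j|$ among the integer polynomials of degree at most one. The leading coefficients of its generators are coprime, so it contains some $X-b_j$. Hence $\Lambda_j=\{e:\Delta_j\mid e(b_j)\}$. By the Chinese remainder theorem, there is an arbitrarily large odd $b$ with $b\equiv b_j\pmod{\Delta_j}$ for these rows, and
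\[
b\equiv\begin{cases}i&\text{if $(i,j)$ is a link}\\ i+1&\text{otherwise}\end{cases}\pmod{g_j(i)}
\]
for all $i,j$. Put $x=tb+s$. Then $\gcd(b-i,L_j)=\gcd(b-i,g_j(i))$ equals $g_j(i)$ for links, and $1$ otherwise.

\emph{Choosing $y$.} We need $y\equiv w_i\pmod{b-i}$ and $y\equiv P_j(b)\pmod{L_j}$ for all $i,j$. It suffices that these congruences be pairwise compatible.
\begin{itemize}
\item The gcd of two column moduli divides $p!$, which divides every $w_i$.
\item The gcd of $L_j$ and $L_{j'}$ divides $c_j-c_{j'}$, which divides $x$. So it is $1$.
\item For a link, $P_j(b)\equiv P_j(i)=w_i\pmod{g_j(i)}$. The other row and column pairs have coprime moduli.
\end{itemize}
Take a solution $y\ge2b$.

The checks on scales hold because $\sigma>K$ and $b$ is large. Those on columns and rows hold because the filling is bounded by $Rs\le t/(100p)$. Those on links hold because $g_j(i)>t+1$. Finally, suppose $e\in\Pi$ violates~\eqref{eq:gapcheck}. As $\Delta_j$ divides $g_j(b)$ and $\tilde P(b)$, it divides $e(b)$, so $e\in\Lambda_j$. By Lemma~\ref{lem:trap}, $e\in\Z\tilde P$ and the gap constraint fails for $(\tilde u,v)$. This is a contradiction.
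\end{proof}

\section{One-Counter Automata with at Most Two Parameters}\label{sec:dec}

\begin{theorem}\label{thm:dec}
Reachability, safety, B\"uchi and coB\"uchi synthesis are $\Sigma_2^p$-complete for SOCAP with one parameter, and in $\NEXP$ for SOCAP with two. LTL synthesis with at most two parameters is in $\mathbf{2}\NEXP$.
\end{theorem}

For the upper bounds it is enough to treat coB\"uchi properties, for automata without parametric tests. From now on, forms have integer coefficients. We use the following known results.
\begin{enumerate}
\item[(R1)] An $\N$-combination of vectors in $\Z^3$ with entries bounded by $N\geq 2$ is an $\N$-combination of $O(\log N)$ of them~\cite{es}.
\item[(R2)] An integer program with $m$ variables is solvable in time $m^{O(m)}$ times a polynomial in its size~\cite{kannan}.
\item[(R3)] An existential Presburger formula $\varphi$ is equivalent to a Boolean combination of linear inequalities and congruences whose constants are bounded by $2^{\mathrm{poly}(|\varphi|)}$~\cite{qe}.
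\item[(R4)] A satisfiable conjunction $\varphi$ of linear inequalities and divisibilities between linear polynomials, in $m$ variables, has a solution of bitsize $|\varphi|^{\mathrm{poly}(m)}$~\cite[Theorem~14]{low}.
\end{enumerate}
We give the proof of the theorem first. The statements it refers to are established afterwards.

\begin{proof}
With one parameter, Lemma~\ref{lem:one} lets us guess a good valuation of polynomial bitsize. Reachability without parameters is in $\mathbf{NP}$~\cite{hkow}, so goodness is in $\mathbf{coNP}$ by Lemma~\ref{lem:good}.

With two parameters, Proposition~\ref{prop:two} lets us guess a good valuation of exponential bitsize. By Lemmas~\ref{lem:good} and~\ref{lem:scheme} and by (R1), verifying it amounts to solving exponentially many integer programs with polynomially many variables each. This takes exponential time by (R2). The product for LTL costs one further exponential.

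For the lower bound, it is $\Sigma_2^p$-hard to decide whether a given interval of positive integers contains a number that is not a subset sum of given positive integers $a_1,\dots,a_m$~\cite{ew}. Let two branches lead to a looping sink $\bot$ when $x$ is below or above the interval. Let a third add $x$, optionally subtract each $a_i$, and enter $\bot$ by a zero test. There is no infinite run iff $x$ is a number as required, and the absence of infinite runs can be expressed with each of the four properties.
\end{proof}

\subsection{From infinite runs to schemes}

Let $\B$ be an automaton without tests, built as follows. It has two copies of $\Au$ with the zero tests removed, the second copy recording that $F$ has been visited. For each state $q$ of $\Au$, it also has a sink with a $-1$ loop that can be entered from the copies of $q$. Let $n$ be the number of states of $\B$. We allow its updates to be arbitrary forms of height at most $W$, where $W\ge2$.

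Let $R_V$ be the set of pairs $(p,q)$ such that $\B$ has a $V$-run from $(p,0)$ to $(q,0)$. The \emph{sign type} of $V$ records the signs of the parameters and of the weights of all paths of $\B$ of length at most $2n(n+1)$.

A simple cycle is \emph{anchored} if, along it, the counter never drops below the smaller of its initial and final values. Every simple cycle has an anchored rotation: start it at a point where the prefix weight is least.

\begin{lemma}\label{lem:good}
A valuation $V$ is not good iff one of the following holds in $\Au$.
\begin{enumerate}
\item Some reachable configuration $(q,0)$ returns to itself by a run that contains a zero test and visits $F$.
\item Some reachable state starts an anchored test-free simple cycle of weight $\geq 0$ that meets $F$, or one of weight $>0$ whose strongly connected component in the test-free graph meets $F$.
\end{enumerate}
Consequently, if $V$ is good, $V'$ has the same sign type, and $R_{V'}\subseteq R_V$, then $V'$ is good.
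\end{lemma}

\begin{proof}
Condition 1 is equivalent to the existence of a run with infinitely many zero tests and infinitely many visits to $F$. A cycle as in condition 2 can be repeated forever. If its weight is positive, enough repetitions pay for a round trip to $F$.

Conversely, consider a run that visits $F$ infinitely often and has finitely many tests. Take a test-free suffix within one component, and erase simple cycles from it as they are completed. If an erased cycle is positive, its anchored rotation gives condition 2. Otherwise only finitely many erased cycles are negative, as the counter is bounded below. Infinitely many meet $F$, so one of weight zero does, and we rotate that one.

For a fixed sign type, both conditions are monotone properties of $R_V$, as one sees by cutting runs at their zero tests.
\end{proof}

For a set $C$ of forms, let $\N C$ be the set of $\N$-combinations of their values. A \emph{scheme} is a system
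\begin{equation}\label{eq:scheme}
\begin{gathered}
z_i\in\N C_i,\quad z_1+\dots+z_i\le H_i\quad(1\le i\le r),\\
z'_i\in\N C'_i,\quad z'_1+\dots+z'_i\le H'_i\quad(1\le i\le r'),\\
\ell-\textstyle\sum_iz_i+\sum_iz'_i\in G,
\end{gathered}
\end{equation}
where $\ell,H_i,H'_i$ are forms and $G$ is the group generated by some forms.

Fix a sign type. For each state $q$, let $C_q^+$ be the set of weights of the positive anchored simple cycles from $q$. Let $C_q^-$ be the set of negated weights of the negative ones. From each of these sets of forms choose a maximal linearly independent subset, including a constant form if there is one. Call the chosen forms \emph{basic}. There are at most $6n$ of them.

The next lemma is a version of the reachability certificates of Haase et al.~\cite{hkow}. Its proof uses the familiar techniques of moving cycles to the first and last occurrences of states and of singling out a few cycles (cf.~\cite{msw,cchpw}).

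\begin{lemma}\label{lem:scheme}
Given a sign type and states $p,q$, one can list in exponential time a family of schemes such that, for all $V$ of that type, $(p,q)\in R_V$ iff one of the schemes is solvable. In each scheme:
\begin{itemize}
\item $r,r'\le n$, and the $C_i$ and $C'_i$ are among the sets just defined;
\item $\ell$, $H_i$ and $H'_i$ have height $(nW)^{O(1)}$;
\item $G$ is generated by linearly independent basic forms, possibly none.
\end{itemize}
\end{lemma}

\begin{proof}
In a run from $(p,0)$ to $(q,0)$, mark the first and last occurrence of each state. While a simple cycle lies strictly between consecutive marks, cut it out. Discard it if its weight is zero. Otherwise attach its anchored rotation to a mark of the state where that rotation starts: the first mark if the weight is positive, the last if it is negative. This only raises the counter between the old and new places, so we still have a run.

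What remains is a path of length at most $2n(n+1)$. It has at most $n$ \emph{positive sites} and $n$ \emph{negative sites}, where anchored cycles of that sign are attached. The cycles at a site can be executed iff the counter is non-negative before and after the site. We enumerate all such paths with sites, each site having a non-empty set of available cycles.

Suppose first that all negative sites precede all positive ones. Let $z_i$ be the loss at the $i$-th negative site, and $z'_i$ the gain at the $i$-th positive site from the end. Compute the counter from the start up to the first positive site, and from the end thereafter. Its non-negativity amounts to the inequalities in~\eqref{eq:scheme}, together with conditions decided by the sign type. Here $H_i$ is the least prefix weight on the stretch following the site, and $H'_i$ is the least negated suffix weight on the stretch preceding it. The sign type determines which forms these are. We take $\ell$ to be the weight of the path, and $G=0$.

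Otherwise, consider the part from the first positive site to the last negative site. Treat the sites outside this part as before. The sites inside it contribute an element of the group $G^*$ generated by their available cycles.

Conversely, every element of $G^*$ can be realized. Fix a cycle $\pi^+$ at the first site of the part and a cycle $\pi^-$ at the last. Suitably many copies of any positive cycle are cancelled by copies of $\pi^-$, and likewise for negative cycles and $\pi^+$. So all coefficients in an integer combination can be made non-negative. Further cancelling copies of $\pi^+$ and $\pi^-$ keep the counter non-negative inside the part.

Finally, a maximal independent set of basic forms of these sites generates a subgroup $G$ of finite index in $G^*$, both viewed as groups of forms. Coset representatives can be taken in its fundamental parallelepiped. We produce one scheme for each representative, adding it to $\ell$.
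\end{proof}

\subsection{One parameter}

\begin{lemma}\label{lem:one}
Suppose there is a single parameter $x$. There are positive integers $T,M\le(nW)^{O(n^2)}$ such that, for all $x\ge T$, if $x+M$ is good then so is $x$.
\end{lemma}

\begin{proof}
Let $T$ be a sufficiently large fixed power of $nW$. All $x\ge T$ have the same sign type. Let $M$ be the product of the constant basic forms and of the absolute values of all non-zero determinants of pairs of basic forms. By Lemmas~\ref{lem:good} and~\ref{lem:scheme}, it suffices to show that a scheme solvable at $x\ge T$ is solvable at $x+M$.

A non-constant form in $C_i$ or $C'_i$ has value at least $x/2$. So a solution uses such forms $(nW)^{O(1)}$ times in total. Fix these uses and move them into $\ell$, $H_i$ and $H'_i$, so that only constant forms remain in use. The new $H_i$ and $H'_i$ are non-negative at $x\ge T$, hence non-decreasing.

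If $G$ has a constant generator or two generators, then it contains the constant form $M$. Its value is then the same subgroup of $\Z$ at $x$ and at $x+M$. As $\ell(x+M)\equiv\ell(x)\pmod M$, the same solution works.

Otherwise $G$ is zero or has one non-constant generator. The solution uses a multiple of that generator with coefficient bounded by $(nW)^{O(1)}$, which we also move into $\ell$. Let $S_i$ and $S'_i$ be the partial sums of the $z_i$ and $z'_i$. The constraints are now $S_i\le H_i$, $S'_i\le H'_i$ and $S_r-S'_{r'}=\ell$.

Let $N=(nW)^{O(1)}$ bound the heights of these forms. Since $x$ is large, there is $\theta\in[0,x)$ such that $\theta$, all $S_i+\theta$ and all $S'_i+\theta$ are at distance more than $N$ from $x\Z$. Put $\phi(S)=\lfloor(S+\theta)/x\rfloor$. This function is monotone and $\phi(0)=0$. If $|e|\le N$, then $S\le ax+e$ implies $\phi(S)\le a$, and $S_r-S'_{r'}=ax+e$ implies $\phi(S_r)-\phi(S'_{r'})=a$.

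Replacing each partial sum $S$ by $S+M\phi(S)$ therefore satisfies the constraints at $x+M$. It adds to each $z_i$ a non-negative multiple of $M$, which is zero if $z_i=0$. If $z_i>0$, then $C_i$ contains a constant basic form, and this form divides $M$. So the new $z_i$ lies in $\N C_i$. The same holds for the $z'_i$.
\end{proof}

\subsection{Two parameters}

\begin{proposition}\label{prop:two}
If a SOCAP $\Au$ with two parameters has a good valuation, then it has one of bitsize $2^{\mathrm{poly}(|\Au|)}$.
\end{proposition}

The example in the introduction shows that goodness need not be existentially definable in PAD in terms of the parameters. We work instead with the digits of one parameter in the base given by the other. Such expansions are known from parametric integer programming~\cite{cls}.

\begin{proof}
Call a number \emph{small} if its absolute value is at most $2^{\mathrm{poly}(|\Au|)}$, for a polynomial that depends neither on $\Au$ nor on the valuation. Let $V$ be good.

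\emph{Changing coordinates.} Consider the primitive linear forms proportional to the linear part of some non-constant weight of a simple cycle. Let $b$ be one with least absolute value at $V$, or either parameter if there is none. Complete it to a basis $b,x$ of the integer linear forms, of small height. Choose the signs so that $b,x\ge0$ at $V$. We use $b,x$ as coordinates.

With $b$ fixed, we have a one-parameter automaton whose updates have height at most a small multiple of $b+1$. Apply Lemma~\ref{lem:one}, with $T$ enlarged if necessary so that the original parameters have constant sign for $x\ge T$. It lets us decrease $x$ until $x<T+M$. If $b$ is below a suitable small threshold, we are done. Otherwise we obtain $x<b^h$ with $h$ polynomial. We may also assume that, for some small $N$,
\begin{equation}\label{eq:big}
b+x\le N|f|\quad\text{for every weight $f$ of a simple cycle that involves $x$.}
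\end{equation}
Indeed, at the original valuation the linear part of $f$ has absolute value at least $b$, by the choice of $b$. As $b$ exceeds the threshold, this gives~\eqref{eq:big}. If $x$ was decreased then $x\ge T$, which gives~\eqref{eq:big} directly. We write $V$ for the new good valuation and fix its sign type.

\emph{Reducing the schemes.} Under~\eqref{eq:big}, a solution of a scheme uses forms involving $x$ only a small number of times. If $G$ is generated by a single form involving $x$, only a small multiple of it can occur. Fix these uses and move them into $\ell$, $H_i$ and $H'_i$. By (R1), we can further restrict each $C_i$ and $C'_i$ to polynomially many forms. Call the resulting systems \emph{reduced schemes}. At any valuation of our sign type that satisfies~\eqref{eq:big}, a scheme is solvable iff one of its reductions is.

A reduced scheme has polynomial size. Its unknowns $n_\iota\in\N$ multiply positive forms $a_\iota b+e_\iota$. Its group $G$ is zero, or contains a non-zero form $g_G$ of small height that does not involve $x$. We may assume $g_G>0$ at $V$, since $b$ exceeds the threshold. Only polynomially many groups occur, because each is generated by at most three basic forms.

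\emph{Describing the valuation.} Let $\mathbf w$ be the vector consisting of $b$, the $h$ digits of $x$ in base $b$, and four numbers for each non-zero $G$:
\begin{itemize}
\item the gcd $d_G$ of the values of its generators;
\item the remainder $x_G$ of $x$ modulo $g_G$;
\item the remainders $\bar b_G$ and $\bar x_G$ of $b$ and $x$ modulo $d_G$.
\end{itemize}
This vector has polynomially many entries, and it satisfies
\begin{equation}\label{eq:div}
d_G\mid g_G,\qquad d_G\mid b-\bar b_G,\qquad d_G\mid x_G-\bar x_G,\qquad d_G\mid f(\bar b_G,\bar x_G)\ \text{ for each generator $f$ of $G$.}
\end{equation}

Call an existential Presburger formula \emph{short} if its size is bounded by a fixed, sufficiently large polynomial in $|\Au|$. The product of a small unknown and an arbitrary unknown has a short definition, using the binary expansion of the former.

Now consider a linear comparison between integers bounded by $b^{\mathrm{poly}(|\Au|)}$, whose coefficients are forms in $b$ of small height. Writing the integers in base $b$ turns it into a comparison of some $\sum_i\xi_ib^i$ with $0$, where each $\xi_i$ is linear in the digits. Propagate carries by $\xi_i+k_{i-1}=k_ib+\rho_i$ with $0\le\rho_i<b$. The carries $k_i$ are small, and the sign can be read from the last carry and the $\rho_i$. So the comparison is expressed by a short formula in $b$ and the digits.

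Hence each of the following is expressed by a short formula in $\mathbf w$:
\begin{itemize}
\item the threshold on $b$, and the ranges of the digits and remainders;
\item each sign in the sign type, and each instance of~\eqref{eq:big};
\item the congruence $x_G\equiv x\pmod{g_G}$;
\item solvability of a given reduced scheme with $G=0$.
\end{itemize}
We claim that, for vectors satisfying the first three items and~\eqref{eq:div}, a short formula also expresses solvability of a given reduced scheme with $G\neq0$ replaced by $d_G\Z$.

Decreasing the $n_\iota$ preserves the inequalities of the scheme, so we may require $n_\iota<d_G$. The last line of the scheme says that $d_G\mid\ell+Ab+A'$, where $A$ and $A'$ are linear in the $n_\iota$. Let $g_G=ab+e$. If $a\ne0$, write $A=ka+\rho$ with $0\le\rho<|a|$. If $a=0$, then $d_G$ and hence $A$ are small, and we put $k=0$ and $\rho=A$. In both cases $\rho$ is small and
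\[
\ell+Ab+A'\equiv\ell(\bar b_G,\bar x_G)+\rho\,\bar b_G-ke+A'\pmod{d_G}.
\]
The right-hand side is bounded by a small multiple of $d_G$. So the divisibility is an equation with a small unknown quotient, which proves the claim.

\emph{Shrinking the valuation.} By (R3), there is a small $N^*$ exceeding all constants in quantifier-free equivalents of all short formulas. Let $\Theta$ be the conjunction of:
\begin{itemize}
\item the divisibilities~\eqref{eq:div};
\item all linear inequalities of height at most $N^*$ that hold at $\mathbf w$;
\item the congruences fixing each entry of $\mathbf w$ modulo each positive integer up to $N^*$.
\end{itemize}
This formula is satisfiable, has exponential size, and has polynomially many variables. By (R4), it has a solution $\mathbf w'$ of exponential bitsize. The vectors $\mathbf w$ and $\mathbf w'$ satisfy the same short formulas.

The base and digits in $\mathbf w'$ define a valuation $V'$ of exponential bitsize. It has the sign type of $V$, so the original parameters are non-negative, and it satisfies~\eqref{eq:big}. By~\eqref{eq:div}, the value of each non-zero $G$ at $V'$ is contained in $d'_G\Z$, where $d'_G$ is the corresponding entry of $\mathbf w'$.

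Suppose a reduced scheme is solvable at $V'$. Its short formula then holds at $\mathbf w'$, hence at $\mathbf w$. At $V$ the value of a non-zero $G$ is exactly $d_G\Z$, so the scheme is solvable at $V$. Thus $R_{V'}\subseteq R_V$, and $V'$ is good by Lemma~\ref{lem:good}.
\end{proof}

\section{Conclusion}

Safety, B\"uchi, coB\"uchi and LTL synthesis for OCA with $k$ parameters are decidable if and only if $k\le2$. In that range, our bounds are at least one exponential lower than those stated in~\cite{pr}. The undecidability proof needs parametric updates, so it does not affect the results of~\cite{pr} on automata with parametric tests only, nor those on BIL itself.

Two questions remain open. With two parameters, the complexity for fixed properties lies between $\Sigma_2^p$ and $\NEXP$. With three parameters, we do not know if reachability synthesis is decidable. A good valuation for that problem admits no increasing loop before the target, and we needed a fourth parameter to remove such loops.

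\end{document}
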